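\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareSymbolFont{symbolsC}{U}{txsyc}{m}{n}
\DeclareMathSymbol{\sto}{\mathrel}{symbolsC}{74}
\renewcommand{\phi}{\varphi}
\newcommand{\Ri}{R_{\mathsf i}}
\newcommand{\Rm}{R_{\mathsf m}}
\newcommand{\Bi}{\Box_{\mathsf i}}
\newcommand{\Bm}{\Box_{\mathsf m}}
\newcommand{\Di}{\Diamond_{\mathsf i}}
\newcommand{\Dm}{\Diamond_{\mathsf m}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\F}{\mathfrak F}
\newcommand{\iA}{\mathsf{iA}}
\newcommand{\Base}{\mathsf{BHL4}}

\title{One-Pass Selection and (not quite) Cofinal Subframes\\ for Heyting-Lewis Implication}
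\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Groot, Litak and Pattinson obtain the finite model property for logics of intuitionistic strict implication from a criterion for canonical subframe extensions of $\mathsf{S4}\otimes\mathsf{K4}$. We give a short, self-contained proof of this criterion. The countermodel is defined by a recursion with one step for each boxed subformula, so it is finite by construction. We also give a direct proof of the embedding theorem through which the criterion is applied. The variant of the criterion for cofinal subframes is false as stated. We give a counterexample, and prove the variant with a different notion of cofinality.
\end{abstract}

\section{Introduction}

Over classical logic, Lewis' strict implication $\phi\sto\psi$ is just $\Box(\phi\to\psi)$. Over intuitionistic logic the two come apart, and Litak and Visser \cite{LV18} have traced the resulting connective through arithmetic and functional programming. Its logics, the \emph{Heyting-Lewis logics}, can nevertheless be studied by classical means. Building on Wolter and Zakharyaschev \cite{WZ97,WZ98}, de Groot, Litak and Pattinson \cite{GLP} embed each of them into a bimodal logic. We reprove this in \S~\ref{sec:embedding} with a single frame of prime filters, without a categorical duality.

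The result to which their paper leads is a criterion for the finite model property of such bimodal logics \cite[Thm.~5.4]{GLP}. Its proof uses Fine's method of selecting maximal points \cite{Fin85}. Witnesses for all types over the refuted formula are added for the two relations in turn, through $\omega$ stages. The union is then shown to be finite by applying K\"onig's Lemma to two auxiliary relations and analysing the infinite paths. Two lemmas on maximal points are imported from \cite{WZ98}.

In \S~\ref{sec:criterion} we remove both the infinite construction and the termination argument. If the boxed subformulae are listed in the right order, each has to be treated only \emph{once}: a maximal witness for a subformula also serves every point that is added on its behalf for the earlier ones. The selection becomes a one-line recursion with a one-paragraph verification. We also prove the two lemmas on maximal points, so that the argument rests only on the textbook facts in \S~\ref{subsec:frames}. It does not depend on \S~\ref{sec:embedding}.

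\paragraph{The cofinal case.}
The criterion in \cite{GLP} is asserted both for subframes and for $\Rm$-cofinal subframes. We prove the first assertion in full (Thm.~\ref{thm:main}). The second is false (Prop.~\ref{prop:counter}). It becomes true when cofinality for the bimodal logic is measured along both relations (Thm.~\ref{thm:cofinal}).

\paragraph{Earlier work.}
Lemmas~\ref{lem:max} and~\ref{lem:fine} are in substance due to Fine \cite{Fin85}, and play the roles of \cite[Lem.~14 and 15]{WZ98}. Reusing a maximal witness is also familiar from his method. Our contribution is the recursion of Lem.~\ref{lem:select}, which we have not found in the literature. Cofinal subframe logics are due to Zakharyaschev \cite{Zak96}, and the unimodal theorems have an algebraic proof in \cite{BGJ11}. Recent selection arguments concern unimodal pretransitive logics \cite{KS24,Dvo24} and intuitionistic modal logics \cite{Fer26}. Heyting-Lewis logics have since been studied through stable canonical rules \cite{Lia23} and over a weaker base \cite{GL26}. We know of no other proof of the bimodal criterion.

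\section{Syntax, Axioms and Semantics}

\subsection{Heyting-Lewis Logics}

Add a binary connective $\sto$ to the intuitionistic propositional language. An \emph{$\iA$-logic} is a set of formulae that contains intuitionistic logic and the axioms
\begin{gather*}
(p\sto q)\wedge(p\sto r)\to(p\sto(q\wedge r)),\qquad
(p\sto r)\wedge(q\sto r)\to((p\vee q)\sto r),\\
(p\sto q)\wedge(q\sto r)\to(p\sto r),
\end{gather*}
and is closed under substitution, modus ponens and the rule $\phi\to\psi\,/\,\phi\sto\psi$. The least one containing $\Delta$ is $\iA\oplus\Delta$.

An \emph{HL-algebra} is a Heyting algebra with an operation $\sto$ that validates these axioms and has $a\sto b=\top$ whenever $a\le b$. The formulae valid in an HL-algebra form an $\iA$-logic, and every $\iA$-logic arises in this way from its Lindenbaum algebra. A \emph{$\sto$-frame} is a poset with a relation $\sqsubset$ such that $x\le y\sqsubset z$ implies $x\sqsubset z$. Formulae are evaluated in its algebra of upsets, where $a\sto b$ consists of the points all of whose $\sqsubset$-successors in $a$ are in $b$.

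\subsection{Bimodal Logics and Their Frames}\label{subsec:frames}

For a relation $R$ on $X$, let $R[x]$ be the set of successors of $x$. We say that $x$ \emph{sees} these points, and any set containing one of them. For $a\subseteq X$ put $-a=X\setminus a$, $\dia{R}a=\{x\mid R[x]\cap a\ne\emptyset\}$ and $[R]a=-\dia{R}{-a}$.

Our bimodal logics are normal extensions of the fusion $\mathsf{S4}\otimes\mathsf K$, with boxes $\Bi$ and $\Bm$. A \emph{general frame} $\F=(X,\Ri,\Rm,P)$ has a preorder $\Ri$, a relation $\Rm$, and a Boolean algebra $P$ of \emph{admissible} subsets of $X$ closed under $[\Ri]$ and $[\Rm]$. It is a \emph{Kripke frame} if all sets are admissible. It is \emph{descriptive} if $P$ consists of the clopens of a Stone topology in which all $\Ri[x]$ and $\Rm[x]$ are closed. A logic is \emph{canonical} if its validity passes from descriptive frames to their underlying Kripke frames. The same terms apply to frames $(X,R,P)$ with one arbitrary relation.

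We use three standard facts \cite[Ch.~3 and 5]{BRV01}.
\begin{itemize}
\item Every normal logic is complete for its descriptive frames.
\item Validity is preserved by surjective p-morphisms under which admissible sets have admissible preimages.
\item Sahlqvist formulae are canonical. So their first-order correspondents hold in every descriptive frame that validates them.
\end{itemize}
The last fact applies to
\[
\begin{array}{lll}
\mathsf{4_m} & \Bm p\to\Bm\Bm p \qquad & x\Rm y\Rm z\text{ implies }x\Rm z,\\
\mathsf{BHL}\quad & \Bm p\to\Bi\Bm p & x\Ri y\Rm z\text{ implies }x\Rm z,\\
\mathsf{S_c} & \Bi p\to\Bm p & \Rm\subseteq\Ri .
\end{array}
\]
We abbreviate $(\mathsf{S4}\otimes\mathsf{K4})\oplus\mathsf{BHL}$ to $\Base$.

A \emph{subframe} of a general frame is its restriction to a nonempty admissible set. A \emph{subframe logic} is one whose general frames are closed under forming subframes. In particular, its Kripke frames are closed under arbitrary restrictions. (Asking for closure under more restrictions would only strengthen the hypothesis of Thm.~\ref{thm:main}.)

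\section{Embedding into Bimodal Logic}\label{sec:embedding}

The translation $t$ fixes $\top$ and $\bot$, and is otherwise given by
\[
t(p)=\Bi p,\qquad t(\phi\ast\psi)=\Bi(t(\phi)\ast t(\psi)),\qquad
t(\phi\sto\psi)=\Bi\Bm(t(\phi)\to t(\psi)),
\]
where $\ast\in\{\wedge,\vee,\to\}$. A bimodal logic $\Theta$ is a \emph{companion} of $\Lambda$ if $\Lambda=\{\phi\mid t(\phi)\in\Theta\}$. Let $\mathsf{Grz}$ be $\mathsf{S4}\oplus\Box(\Box(p\to\Box p)\to p)\to p$. The next result is \cite[Thm.~4.16 and 4.18]{GLP}. The proof follows the classical pattern of \cite{MT48,WZ98}, with the relation on prime filters from \cite{CJ05}.

\begin{theorem}\label{thm:embed}
Let $\Lambda=\iA\oplus\Delta$.
\begin{enumerate}
\item Every logic $\Theta$ between $(\mathsf{S4}\otimes\mathsf K)\oplus t(\Delta)$ and $(\mathsf{Grz}\otimes\mathsf K)\oplus t(\Delta)\oplus\mathsf{BHL}$ is a companion of $\Lambda$.
\item Decidability, Kripke completeness and the finite model property pass to $\Lambda$ from any of its companions.
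\end{enumerate}
\end{theorem}

\begin{proof}
The admissible $\Ri$-upsets of a general frame $\F$ form an HL-algebra $\F^\uparrow$, with $a\to b=[\Ri](-a\cup b)$ and $a\sto b=[\Ri][\Rm](-a\cup b)$. By induction, the value of $t(\phi)$ under a valuation $V$ is the value of $\phi$ in $\F^\uparrow$ under $p\mapsto[\Ri]V(p)$. Every assignment in $\F^\uparrow$ has this form, so
\begin{equation}\label{eq:t}
\F\Vdash t(\phi)\quad\text{iff}\quad\F^\uparrow\Vdash\phi .
\end{equation}

(1) If $\F$ validates $\Theta$, then $\F^\uparrow$ validates $\Delta$ and hence $\Lambda$. Thus $t(\Lambda)\subseteq\Theta$. For the converse it suffices, by \eqref{eq:t}, to find a frame $\F$ for $(\mathsf{Grz}\otimes\mathsf K)\oplus\mathsf{BHL}$ such that $\F^\uparrow$ is isomorphic to the Lindenbaum algebra $A$ of $\Lambda$.

Let $X$ be the set of prime filters of $A$, let $\Ri$ be inclusion, and let $P$ be the Boolean algebra generated by the sets $\widetilde a=\{x\mid a\in x\}$. Put $x\Rm y$ if $a\sto b\in x$ and $a\in y$ always imply $b\in y$. As usual, $a\mapsto\widetilde a$ is a Heyting embedding into the upsets of $X$. We claim that
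\[
\widetilde{a\sto b}=[\Rm](-\widetilde a\cup\widetilde b).
\]
The inclusion $\subseteq$ holds by definition. Suppose $a\sto b\notin x$. By the axioms, the condition $c\sto d\in x$ defines a preorder on $A$ that extends $\le$ and in which $\wedge,\vee$ are still meet and join. Its quotient poset is therefore a distributive lattice, in which $a\not\le b$. Take a prime filter of this lattice containing $a$ but not $b$. Its preimage in $A$ is an $\Rm$-successor of $x$ in $\widetilde a\setminus\widetilde b$, which proves the claim.

Each member of $P$ is a finite intersection of sets $-\widetilde a\cup\widetilde b$, so both boxes map $P$ into $\{\widetilde a\mid a\in A\}$. Hence $\F$ is a general frame, it validates $\mathsf{BHL}$, and $\F^\uparrow\cong A$. For $\mathsf{Grz}$, let $V(p)$ be a Boolean combination of $\widetilde a_1,\dots,\widetilde a_n$, and let $x\not\Vdash p$. Among the $y\supseteq x$ that refute $p$, choose one containing the most $a_k$. If $y\subseteq z\subseteq w$ and $z\Vdash p$, then $z$ and $w$ contain more of the $a_k$ than $y$ does, so $w\Vdash p$. Thus $y\Vdash\Bi(p\to\Bi p)$, and the antecedent of the axiom fails at $x$.

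(2) Decidability is clear. Given a Kripke frame $\F$, take the poset of its $\Ri$-clusters and put $C\sqsubset D$ if $x\Ri y\Rm z$ for some $x\in C$, $y\in X$ and $z\in D$. This is a $\sto$-frame whose algebra is isomorphic to $\F^\uparrow$, and it is finite if $\F$ is. By \eqref{eq:t}, if $\F$ validates a companion of $\Lambda$ and refutes $t(\phi)$, then this $\sto$-frame validates $\Lambda$ and refutes $\phi$.
\end{proof}

\section{The Criterion for FMP and Decidability}\label{sec:criterion}

We first collect the two facts about maximal points, then select a finite set, and finally assemble the criterion.

\subsection{Maximal Points}

\begin{definition}
A point $y\in a$ is \emph{$R$-maximal in $a$} if $yRz$ and $z\in a$ imply $zRy$.
\end{definition}

\begin{lemma}\label{lem:max}
Let $R$ be a transitive relation on a Stone space with every $R[y]$ closed, and let $a$ be closed. Then every $x\in a$ equals or sees a point that is $R$-maximal in $a$.
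\end{lemma}

\begin{proof}
For $y\in a$ the set $S_y=a\cap(\{y\}\cup R[y])$ is closed and nonempty, and $z\in S_y$ implies $S_z\subseteq S_y$. A chain of such sets has a common point by compactness, and hence a lower bound. Zorn's Lemma gives a minimal $S_y\subseteq S_x$. If $yRz\in a$, then $y\in S_y=S_z$, and so $zRy$.
\end{proof}

The next lemma is needed only for the second item of the criterion.

\begin{lemma}\label{lem:fine}
Let $(X,R,P)$ be a transitive descriptive frame and $Y\subseteq X$ a finite nonempty set. Suppose each $y\in Y$ is $R$-maximal in a clopen set $N_y$. Then there are a clopen set $U$ and a surjective p-morphism $f\colon(U,R)\to(Y,R)$ whose fibres $f^{-1}(y)$ are clopen subsets of $N_y$.
\end{lemma}

\begin{proof}
We need disjoint clopens $U_y$ with $y\in U_y\subseteq N_y$ such that, for all $y,z\in Y$,
\[
\text{(a)}\ \ U_y\cap\dia{R}U_z=\emptyset\ \text{ if not }yRz,
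\qquad\qquad
\text{(b)}\ \ U_y\subseteq\dia{R}U_z\ \text{ if }yRz.
\]
Start with any disjoint clopen neighbourhoods $U_y\subseteq N_y$. For each pair with $z\notin R[y]$, choose a clopen $c\ni z$ disjoint from $R[y]$, intersect $U_z$ with $c$, and remove $\dia{R}c$ from $U_y$. This gives (a), which survives further shrinking.

For (b), treat the clusters of $Y$ one at a time, each after all the others that it sees. Let $C$ be the current cluster and $S$ the set of its successors in $Y$. Put
\[
b=\bigcup_{y\in C}U_y\setminus\bigcap_{z\in S}\dia{R}U_z,
\]
and remove $b\cup\dia{R}b$ from $U_y$ for each $y\in C$.

No $y\in C$ is removed. Clearly $y\notin b$. If $yRv\in U_{y'}$ with $y'\in C$, then $y'Rv$, so $vRy'$ by maximality. Hence $v$ sees every point of $S$, and $v\notin b$.

A surviving point $u\in U_y$ is outside $b$, so it had a successor in $U_z$ for each $z\in S$. That successor also survives, because $u\notin\dia{R}b$. Thus (b) holds for all $y\in C$, and later steps do not change the sets indexed by $C\cup S$.
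\end{proof}

\subsection{Selection in One Pass}

Fix a descriptive frame $\F=(X,\Ri,\Rm,P)$ for $\Base$.

\begin{definition}
A \emph{demand} is a pair $(R,a)$ with $R\in\{\Ri,\Rm\}$ and $a\in P$. A set $Y\subseteq X$ \emph{fulfils} it if every $y\in Y$ with an $R$-successor in $a$ has one in $a\cap Y$.
\end{definition}

A union of sets that fulfil a demand fulfils it as well.

\begin{lemma}\label{lem:select}
Given demands $(R_1,a_1),\dots,(R_n,a_n)$, every $x\in X$ lies in a finite set $Y(x)$ that fulfils them all. If $\Rm\subseteq\Ri$, we can arrange that each point of $Y(x)$ other than $x$ is $\Rm$-maximal in some $a_k$.
\end{lemma}

\begin{proof}
List the demands for $\Ri$ before those for $\Rm$. By transitivity and $\mathsf{BHL}$,
\begin{equation}\label{eq:absorb}
u\,R_j\,u'\,R_k\,v\quad\text{implies}\quad u\,R_k\,v\qquad\text{whenever }j\le k.
\end{equation}
For each $z\in\dia{R_k}a_k$, use Lem.~\ref{lem:max} to fix an $R_k$-successor $w_k(z)$ that is $R_k$-maximal in $a_k$. Define, for all $x$ simultaneously, $Y_0(x)=\{x\}$ and
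\begin{equation}\label{eq:rec}
Y_k(x)=Y_{k-1}(x)\ \cup\bigcup_{z\in Y_{k-1}(x)\cap\dia{R_k}a_k}Y_{k-1}\big(w_k(z)\big).
\end{equation}
The set $Y_k(x)$ is finite and contains $x$, and its points are reachable from $x$ along $R_1,\dots,R_k$. We show by induction that it fulfils the first $k$ demands, so that $Y(x)=Y_n(x)$ is as required.

It fulfils the first $k-1$, being a union of sets that do. For the $k$-th, let $y\in Y_k(x)$ and $yR_kv\in a_k$. If $y\in Y_{k-1}(x)$, then $w_k(y)$ is a suitable successor. Otherwise $y\in Y_{k-1}(w)$ for one of the points $w=w_k(z)$ in \eqref{eq:rec}. Applying \eqref{eq:absorb} along a path from $w$ to $y$ gives $wR_kv$. Then $vR_kw$ by maximality, so $yR_kw$, and $w$ itself is a suitable successor.

Finally, suppose $\Rm\subseteq\Ri$ and $R_k=\Ri$. By Lem.~\ref{lem:max}, $w_k(z)$ equals or $\Rm$-sees a point that is $\Rm$-maximal in $a_k$. This point lies $\Ri$-above $w_k(z)$, so it too is an $\Ri$-successor of $z$ that is $\Ri$-maximal in $a_k$. Use it as $w_k(z)$ instead.
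\end{proof}

\subsection{The Criterion}

\begin{theorem}\label{thm:main}
Let $\Theta$ be a canonical subframe logic extending $(\mathsf{S4}\otimes\mathsf{K4})\oplus\mathsf{BHL}$.
\begin{enumerate}
\item $\Theta$ has the finite model property.
\item If $\mathsf{S_c}\in\Theta$, then so does $\Theta\oplus\Gamma$ for every subframe logic $\Gamma$ in the language of $\Bm$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi$ lie outside the logic in question. Take a descriptive frame $\F$ for that logic and an admissible valuation refuting $\phi$, and write $|\psi|$ for the truth set of $\psi$. By Lem.~\ref{lem:max}, choose $x$ that is $\Rm$-maximal in $-|\phi|$. Take the demand $(\Ri,-|\psi|)$ for each subformula $\Bi\psi$ of $\phi$, and $(\Rm,-|\psi|)$ for each subformula $\Bm\psi$. Let $Y=Y(x)$.

Restricting the model to $Y$ does not change the truth values of subformulae of $\phi$. This follows by induction: a true box stays true, and a false box stays false because its demand is fulfilled. So the finite frame on $Y$ refutes $\phi$. It validates $\Theta$, since it is a subframe of the Kripke frame underlying $\F$ and $\Theta$ is canonical. This proves (1).

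In case (2), every point of $Y$ is $\Rm$-maximal in a clopen set. By Lem.~\ref{lem:fine}, a subframe of $(X,\Rm,P)$ maps onto $(Y,\Rm)$ by a p-morphism with admissible fibres. Hence the frame on $Y$ validates $\Gamma$ too.
\end{proof}

The recursion also gives a bound. If all sets $Y_{k-1}(x)$ have at most $s$ points, then all sets $Y_k(x)$ have at most $s+s^2<(s+1)^2$. So $Y(x)$ has fewer than $2^{2^n}$ points.

\begin{corollary}\label{cor:hl}
An $\iA$-logic with a companion covered by Thm.~\ref{thm:main} has the finite model property. If it is finitely axiomatisable, it is decidable.
\end{corollary}

\begin{proof}
Apply Thm.~\ref{thm:embed}(2). With finitely many axioms, both proofs and finite countermodels can be enumerated.
\end{proof}

\section{Cofinal Subframes}\label{sec:cofinal}

Call $Y$ \emph{$\Rm$-cofinal} if every $\Rm$-successor $z$ of a point of $Y$ lies in $Y$ or has an $\Rm$-successor in $Y$. This is the usual notion; the definition printed in \cite{GLP} omits the alternative $z\in Y$. It is claimed in \cite[Thm.~5.4]{GLP} that Thm.~\ref{thm:main} holds for logics that are only closed under $\Rm$-cofinal subframes. This fails with either definition, because such a subframe may be forced to keep an entire $\Ri$-frame of $\Rm$-dead ends.

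Sahlqvist logics without the finite model property are known to exist (see \cite{CZ97}), and we place a condition of this kind on the dead ends. Consider
\[
\mathsf J\qquad
\Dm(p\wedge\Bi r)\wedge\Dm(q\wedge\Bi r)\to
\Dm\big(\Di p\wedge\Di q\wedge\Bi(r\vee\Di p\vee\Di q)\big).
\]

\begin{proposition}\label{prop:counter}
The logic $\Theta_0=\Base\oplus\mathsf{S_c}\oplus\Bm\Bm\bot\oplus\mathsf J$ is canonical and closed under $\Rm$-cofinal subframes, but lacks the finite model property.
\end{proposition}

\begin{proof}
All axioms are Sahlqvist, so $\Theta_0$ is canonical.

\smallskip\noindent\emph{Closure.}
Let $Y$ be an $\Rm$-cofinal subframe of a general frame for $\Theta_0$, and let $y\in Y$. The $\Rm$-successors of $y$ have no $\Rm$-successors, so $\Rm[y]\subseteq Y$. (With the printed definition, $\Rm[y]$ must be empty, and the axioms hold trivially on $Y$.) The axioms other than $\mathsf J$ pass to all subframes. For $\mathsf J$, take a valuation on $Y$ that satisfies the antecedent at $y$. Regard it as a valuation on the whole frame, adding $-Y$ to the value of $r$. The antecedent still holds at $y$, so the consequent has a witness $d\in\Rm[y]\subseteq Y$. Since $p$ and $q$ hold only inside $Y$, the point $d$ is also a witness in the subframe.

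\smallskip\noindent\emph{A consistent formula.}
Write $\le$ for $\Ri$. Evaluating $p,q,r$ as $\{a\}$, $\{b\}$ and $\Ri[a]\cup\Ri[b]$, and using monotonicity for the converse, we see that a Kripke frame validates $\mathsf J$ exactly when the following holds for all $w$:
\begin{quote}
$(\ast)$\quad any $a,b\in\Rm[w]$ have a common lower bound $d\in\Rm[w]$ such that every $z\ge d$ is comparable with $a$ or with $b$.
\end{quote}
The formula
\[
\chi=\bigwedge_{k=1}^{3}\Dm\Big(p_k\wedge\bigwedge_{j\ne k}\neg\Di p_j\Big)
\]
is satisfiable at $w$ exactly when $\Rm[w]$ contains three pairwise incomparable points.

Start with a three-element antichain. In each of $\omega$ rounds, add for every pair $a,b$ of existing points a new point whose strict upper bounds are the $z$ with $z\ge a$ or $z\ge b$. Call the resulting poset $W$. Add a point $w$ below all of $W$, and put $\Rm=\{w\}\times W$. This frame validates $\Theta_0$ and $\chi$ is satisfiable at $w$, so $\neg\chi\notin\Theta_0$.

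\smallskip\noindent\emph{No finite model.}
In any Kripke frame for $\Theta_0$, let $a_1,a_2,a_3\in\Rm[w]$ be pairwise incomparable. For $\{j,k,l\}=\{1,2,3\}$, obtain $d_l$ by applying $(\ast)$ to $a_j,a_k$. Then $d_l$ lies strictly below $a_j$ and $a_k$, while $d_l\not\le a_l$. Since $d_j\le a_l$, it follows that $d_l\not\le d_j$. So $d_1,d_2,d_3\in\Rm[w]$ are again pairwise incomparable. Iterating yields an infinite strictly descending chain. Hence every finite frame for $\Theta_0$ validates $\neg\chi$.
\end{proof}

As $\mathsf{S_c}\in\Theta_0$, this refutes both items of the cofinal claim (take $\Gamma=\mathsf{K4}$). The argument in \cite[App.~A.4]{GLP} ends by identifying isomorphic finite pieces attached to the $\Rm$-final clusters. These pieces can be linked by $\Ri$, so the identification need not be a p-morphism. The remedy is to take $\Ri$ into account.

\begin{definition}
Let $T$ be the reflexive and transitive closure of the union of all relations of a frame. A set $Y$ is \emph{cofinal} if, whenever $y\in Y$ and $yTz$, there is $y'\in Y$ with $zTy'$. A \emph{cofinal subframe logic} is one whose general frames are closed under cofinal subframes.
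\end{definition}

For a transitive frame $(X,\Rm,P)$ this is just $\Rm$-cofinality. So below the hypothesis on $\Gamma$ is the usual one, and only that on $\Theta$ has changed.

\begin{theorem}\label{thm:cofinal}
Theorem~\ref{thm:main}, and hence Cor.~\ref{cor:hl}, remains true when $\Theta$ and $\Gamma$ are cofinal subframe logics rather than subframe logics.
\end{theorem}

\begin{proof}
The two additional steps are carried out in Appendix~\ref{app}.
\end{proof}

\section{Conclusions and Future Work}

We have proved the subframe criterion by a recursion that treats each boxed subformula once, and have corrected its cofinal variant. Apart from the existence of maximal points, the recursion uses only \eqref{eq:absorb}. So Thm.~\ref{thm:main}(1) holds, with the same proof, for canonical subframe logics with boxes $\Box_1,\dots,\Box_r$ that contain $\Box_kp\to\Box_j\Box_kp$ for all $j\le k$. The axiom $\mathsf{S_c}$ is used only to make witnesses maximal for both relations, which suggests:

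\begin{question}
Which weaker interaction axioms can replace $\mathsf{S_c}$ in Thm.~\ref{thm:main}(2)?
\end{question}

\appendix
\section{Appendix}\label{app}

We prove Thm.~\ref{thm:cofinal}, using one lemma for $\Theta$ and one for $\Gamma$. A cluster of a transitive relation is \emph{final} if it sees nothing outside itself. It is then either a \emph{dead end}, that is, a single point without successors, or a set on which the relation is universal. The members of final clusters are the points that are maximal in the whole frame.

\subsection{Preserving $\Theta$}

The following is the identification of isomorphic pieces from \cite[Thm.~21]{WZ98} and \cite{GLP}, performed on final $T$-clusters.

\begin{lemma}\label{lem:theta}
In the setting of Lem.~\ref{lem:select}, let $Y\subseteq X$ be finite and nonempty. By adding to $Y$ finitely many sets $Y(x')$, each with $x'$ in a final $\Rm$-cluster, one can obtain a frame $Y'$ that is a p-morphic image of a cofinal subframe of the Kripke frame $(X,\Ri,\Rm)$.
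\end{lemma}

\begin{proof}
By transitivity and $\mathsf{BHL}$, the set $T[x]$ is the $\Ri$-image of $\{x\}\cup\Rm[x]$. It is closed, since in a descriptive frame images of closed sets are closed, by compactness. So by Lem.~\ref{lem:max} every point $T$-sees a final $T$-cluster.

Let $C$ be a final $T$-cluster disjoint from $Y$. It is closed under $\Rm$, so by Lem.~\ref{lem:max} it contains a point $x_C$ of a final $\Rm$-cluster. Put $Y_C=Y(x_C)$. Its points are reachable from $x_C$, so $Y_C\subseteq C$. The set $Z=Y\cup\bigcup_CY_C$ meets every final $T$-cluster, hence is cofinal. This union is disjoint, and no edge of $Z$ leaves any $Y_C$.

Call $C$ and $D$ equivalent if there is an isomorphism of frames $Y\cup Y_C\to Y\cup Y_D$ fixing $Y$ pointwise. There are finitely many classes, as each $Y_C$ has fewer than $2^{2^n}$ points. Let $Y'$ consist of $Y$ and one $Y_D$ from each class. The isomorphisms onto these representatives combine into a map $h\colon Z\to Y'$, which we take to be the identity on $Y'$.

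Every edge of $Z$ lies within $Y$ or some $Y\cup Y_C$, so $h$ preserves both relations. The back condition holds at points of $Y$ because $h$ fixes $Y'$. It holds at points of $Y_C$ because no edge leaves its isomorphic image $Y_D$.
\end{proof}

\subsection{Preserving $\Gamma$}

The next lemma produces a cofinal subreduction in the sense of \cite{Zak96}.

\begin{lemma}\label{lem:gamma}
In the setting of Lem.~\ref{lem:fine}, suppose that for every final cluster $C$ of $X$ there is a final cluster $D$ of $Y$ such that
\begin{itemize}
\item $D$ has at most as many points as $C$, and is a dead end exactly when $C$ is;
\item every point of $Y$ that sees $C$ sees $D$.
\end{itemize}
Then some cofinal clopen set maps onto $(Y,R)$ by a p-morphism with clopen fibres.
\end{lemma}

\begin{proof}
Write ${\downarrow}a=a\cup\dia{R}a$. All maps below have clopen fibres.

Let $C$ and $D$ be as in the hypothesis. As $C$ is closed, there is a clopen $N\supseteq C$ disjoint from $R[y]$ for every $y\in Y$ that does not see $C$. We find a clopen upset $O_C$ with $C\subseteq O_C\subseteq N$ and a p-morphism $O_C\to D$. If $C$ is a dead end, take $O_C=N\cap[R]\emptyset$ and the constant map. Otherwise partition $N$ into clopens $M_d$ $(d\in D)$ that all meet $C$. Put $e=N\cap\bigcap_d\dia{R}M_d$ and $O_C=e\cap[R]e$, and send $O_C\cap M_d$ to $d$.

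By Lem.~\ref{lem:max} the sets ${\downarrow}O_C$ cover $X$, so finitely many of them do, say ${\downarrow}O_1,\dots,{\downarrow}O_k$. The sets $O_j\setminus\bigcup_{l<j}{\downarrow}O_l$ are disjoint clopen upsets. Their union $W$ satisfies ${\downarrow}W=X$: given $x$, consider the least $j$ with $x\in{\downarrow}O_j$. The maps above combine into a p-morphism $g\colon W\to Y$. By the choice of $N$ and the second hypothesis, if $y\in Y$ and $yRu\in W$, then $yRg(u)$.

We may therefore remove $\dia{R}g^{-1}(Y\setminus R[y])$ from $N_y$ without losing $y$. Having done so, take $f\colon U\to Y$ from Lem.~\ref{lem:fine}, and let $W'=W\setminus{\downarrow}U$. This is a clopen upset and ${\downarrow}(U\cup W')=X$, so $U\cup W'$ is cofinal. Map it onto $Y$ by $f$ on $U$ and by $g$ on $W'$. Both parts are p-morphisms, and no edge leads from $W'$ to $U$. If $u\in U$ and $uRv\in W'$, then $u\in N_{f(u)}$ gives $f(u)Rg(v)$. So the combined map is a p-morphism.
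\end{proof}

\subsection{Proof of Theorem \ref{thm:cofinal}}

Choose $\F$, $x$ and the demands as in the proof of Thm.~\ref{thm:main}. Any union of $Y(x)$ with further sets $Y(x')$ fulfils the demands, and so refutes $\phi$. For item (1), apply Lem.~\ref{lem:theta} to $Y(x)$. The resulting finite frame validates $\Theta$, since $\Theta$ is canonical and closed under cofinal subframes.

For item (2), classify the final $\Rm$-clusters of $X$ by whether they are dead ends and by which points of $Y(x)$ see them along $\Rm$. In each of the finitely many classes choose a cluster of least cardinality and a point $x'$ in it, and add $Y(x')$ to $Y(x)$. Then apply Lem.~\ref{lem:theta}. The resulting finite frame $Y'$ refutes $\phi$ and validates $\Theta$, and each of its points is $\Rm$-maximal in a clopen set. To see that it validates $\Gamma$, we check the hypothesis of Lem.~\ref{lem:gamma} for $(X,\Rm,P)$ and $Y'$.

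Let $C$ be a final $\Rm$-cluster. If it meets $Y'$, take $D=C\cap Y'$. Suppose it does not. Every $y\in Y'\setminus Y(x)$ is reachable from some $x'\in Y'$ lying in a final $\Rm$-cluster. Then $\Rm[y]\subseteq\Rm[x']$ is contained in that cluster, which is not $C$. So the only points of $Y'$ that see $C$ along $\Rm$ lie in $Y(x)$. We can therefore take $D=C'\cap Y'$, where $C'$ is the cluster chosen from the class of $C$. \qed

\end{document}
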